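\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large Reflection at the boundary of stability\\[2pt] in nonstandard slow-fast dynamical systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the singular limit of $z'=N(z)f(z)+\eps G(z,\eps)$ where normal hyperbolicity is lost through imaginary eigenvalues. In general this limit is not a concatenation of reduced and layer orbits. Small fast oscillations cause a drift along the critical manifold, which is given by Lie brackets of the columns of $N$ and vanishes in the standard form. Suppose that the drift points into the attracting region. Our main result is that, for almost every smooth perturbation of $G$, the solution converges as $\eps\to0$ to the reduced flow \emph{obliquely reflected} at the boundary of that region. The dimensions are arbitrary. So is the number of marginal pairs of eigenvalues, under explicit open conditions on their interaction. If the drift of a single pair points outward, the solution instead jumps without delay. It follows that singular points of arbitrarily high codimension are reached in finite time from open sets of initial points in open sets of systems.
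\end{abstract}

\section{Introduction}

Geometric singular perturbation theory (GSPT) describes the solutions of a system in \emph{standard} form,\footnote{A prime denotes the derivative with respect to the fast time $t$, and a dot the derivative with respect to the slow time $\tau=\eps t$.}
\begin{equation}\label{eq:standard}
x'=F(x,y,\eps),\qquad y'=\eps g(x,y,\eps),
\end{equation}
by joining orbits of two limiting problems. The \emph{layer problem} moves $x$ while $y$ is frozen. The \emph{reduced problem} moves $y$ along the critical manifold $\{F(x,y,0)=0\}$. Fenichel's theory \cite{fenichel} justifies this picture where the critical manifold is normally hyperbolic. The central question is what happens when a solution reaches the boundary of the attracting region.

The same programme has been developed for \emph{nonstandard} systems
\begin{equation}\label{eq:nonstandard}
z'=N(z)f(z)+\eps G(z,\eps),\qquad z\in\R^n,
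\end{equation}
whose critical manifold is $S=\{f=0\}$ and whose layer problem need not freeze any variables \cite{wechselberger}. Attraction can be lost in two ways in codimension one. If a real eigenvalue vanishes, the layer flow makes \emph{contact} with $S$. Solutions jump at regular contact folds \cite{szmolyan,wechselberger}, and Lizarraga, Marangell and Wechselberger \cite{lmw} give defining equations for contact of every order. These results use a local transformation to the form \eqref{eq:standard}. The second way is the crossing of a complex pair, which \cite{lmw} names as a remaining step towards a complete theory of the loss of normal hyperbolicity.

This paper treats the second mechanism. Here a local standard form generally does not exist, and two limiting problems are not enough. To see why, let $x\in\mathbb{C}$ and $y_1,y_2\in\R$, and consider
\begin{equation}\label{eq:example}
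x'=(y_1+\ii)x,\qquad y_1'=-|x|^2+\eps,\qquad y_2'=2|x|^2-\eps .
\end{equation}
The critical manifold $\{x=0\}$ is attracting for $y_1<0$. The reduced flow has velocity $(\dot y_1,\dot y_2)=(1,-1)$ and crosses the line $y_1=0$ transversally. Yet \eqref{eq:example} has the exact solution
\[
x=\sqrt\eps\,e^{\ii t},\qquad y_1=0,\qquad y_2=\eps t .
\]
Its limit slides along the nonhyperbolic line with velocity $(0,1)$. The oscillation disappears in the limit, but it leaves behind the drift $(-1,2)$, which even reverses the direction of $y_2$.

We show that this solution displays the typical behaviour. Let $R$ be the reduced vector field, and let $\alpha_1,\dots,\alpha_j$ be the real parts of the pairs of eigenvalues close to the imaginary axis. Each pair carries a computable drift vector $\Gamma_l$ tangent to $S$. When these vectors point inward, the correct limiting problem is
\begin{equation}\label{eq:skorokhod}
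\dot Z=R(Z)+\sum_{l=1}^j\rho_l\,\Gamma_l(Z),\qquad
\rho_l\ge0,\qquad \alpha_l(Z)\le0,\qquad \rho_l\,\alpha_l(Z)=0 .
\end{equation}
This is a Skorokhod problem with oblique reflection \cite{skorokhod,harrison}.

Parts of this picture are known. For $\eps=0$, Fiedler, Liebscher and Alexander \cite{fla} found the drift at a Hopf point on a line of equilibria, together with the resulting elliptic and hyperbolic cases; see also \cite{liebscher}. Feedback that tunes an oscillator to its Hopf point was studied by Moreau and Sontag \cite{moreau}. Slow evolution at marginal stability has been derived by formal asymptotics for quasilinear fluid models \cite{michel,ferraro}. In discrete time, gradient descent at the `edge of stability' was analysed for one marginal eigenvalue in \cite{damian}, and a semidefinite complementarity problem for several eigenvalues was derived informally in \cite{cohen}. We know of no earlier general convergence theorem for \eqref{eq:skorokhod}, even with one pair.

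Such a theorem cannot hold for every system, because loss of stability is delayed in analytic systems \cite{neishtadt,neishtadt26}. Noise destroys this delay \cite{berglund}, and there are $C^\infty$ examples without it \cite{neishtadt}. We therefore add to $G$ an arbitrarily small smooth term, drawn at random once and for all. It depends neither on time nor on $\eps$, and it changes neither the layer problem nor the reduced problem.

The paper has three results.
\begin{itemize}
\item For every system, and for arbitrary spectrum off the contact set, all limiting motions within $S$ obey a differential inclusion with an explicit cone of drifts (Theorem \ref{thm:inclusion}).
\item For almost every perturbation, the solution converges to the solution of \eqref{eq:skorokhod} (Theorem \ref{thm:reflection}). This is the main result. The limit is taken over all $\eps\to0$, and the reflected orbit may enter and leave faces and corners of any codimension. For one pair the only hypothesis is the sign of the drift.
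\item For one pair with the opposite sign, the solution leaves $S$ without delay (Theorem \ref{thm:jump}).
\end{itemize}

Section \ref{sec:setting} sets up the problem and computes the drift. Section \ref{sec:limit} proves the three theorems. Section \ref{sec:examples} applies them to Lorenz's atmospheric model and to singular points of high codimension, and Section \ref{sec:conclusion} discusses what remains open. A covering lemma is proved in the Appendix.

\section{Multiple-timescale systems and their drift}\label{sec:setting}

\subsection{The nonstandard formulation}

\begin{assumption}
The map $f:\R^n\to\R^m$, the $n\times m$ matrix $N(z)$ and the vector field $G(z,\eps)$, $0\le\eps\le1$, are $C^\infty$. The map $f$ is a submersion along $S=f^{-1}(0)$, so that $S$ has dimension $k=n-m$.
\end{assumption}

We write $h=Nf$ for the layer vector field, $N_1,\dots,N_m$ for the columns of $N$, and $v\phi=D\phi\,v$ for the derivative of a function $\phi$ along a vector $v$. The nontrivial eigenvalues of $Dh$ on $S$ are those of the $m\times m$ matrix $A=D\!f\,N$. Put
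\[
S_n=\{p\in S:\det A(p)\ne0\},\qquad
S_-=\{p\in S_n:\text{all eigenvalues of $A(p)$ have real part}\le0\}.
\]
Thus $S_n$ excludes the contact points but includes Hopf points. On $S_n$ the projection onto $TS$ along the columns of $N$, and the reduced vector field, are
\[
\Pi=I-NA^{-1}D\!f,\qquad R=\Pi\,G(\cdot,0).
\]
The map $(q,u)\mapsto q+N(q)u$ gives tubular coordinates near any compact subset of $S_n$. We denote the resulting retraction onto $S$ by $\pi$. It satisfies $D\pi=\Pi$ on $S$, and $|z-\pi(z)|\le C|f(z)|$.

\begin{definition}
Fix a smooth $\psi:\R^n\to[0,1]$ that is supported in $[-1,1]^n$ and equals $1$ on $[-\frac34,\frac34]^n$. Let $\theta_{d\nu}$ be independent and uniformly distributed in $[-1,1]^m$, and put
\begin{equation}\label{eq:xi}
\xi(z)=\sum_{d\ge1}2^{-d^2}\sum_{\nu\in\mathbb{Z}^n}\theta_{d\nu}\,\psi(2^dz-\nu).
\end{equation}
`Almost every $\xi$' refers to this distribution. We study
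\begin{equation}\label{eq:system}
z'=X(z)=N(z)f(z)+\eps G(z,\eps)+\eps N(z)\xi(z),
\end{equation}
and write $z_\eps(t)$ for the solution with a given initial point $z_0$.
\end{definition}

Each derivative of $\xi$ is bounded, uniformly in the coefficients. The positive constants $c,C$ below may change from line to line, but they do not depend on $\eps$ or $\xi$ unless they refer to a particular sequence of solutions.

\begin{remark}
The choice $\theta_{d\nu}=0$ gives \eqref{eq:nonstandard}. Since $\Pi N=0$, the field $R$ does not depend on $\xi$. All proofs are unchanged if $\xi$ is multiplied by a fixed small constant. As $G$ is arbitrary, a property that holds for almost every $\xi$ is prevalent in the sense of \cite{hsy}.
\end{remark}

\subsection{The drift cone}

\begin{definition}
For $p\in S_n$, let $\cP_p$ be the cone of symmetric positive semidefinite $m\times m$ matrices $P$ with
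\[
A(p)P+PA(p)^T=0 .
\]
For a symmetric matrix $P$, the \emph{drift} is
\begin{equation}\label{eq:drift}
\Gamma_p(P)=\frac12\sum_{a,b=1}^m(A^{-1}P)_{ab}\;\Pi\,[N_a,N_b]\,\Big|_p\in T_pS ,
\end{equation}
where $[v,w]\phi=v(w\phi)-w(v\phi)$. The \emph{drift cone} at $p$ is $\Gamma_p(\cP_p)$.
\end{definition}

The elements of $\cP_p$ are the stationary covariance matrices of $u'=A(p)u$. Indeed $e^{At}Pe^{A^Tt}=P$, so the range of $P$ consists of vectors with bounded orbits. In particular $\cP_p=\{0\}$ at normally hyperbolic points. Suppose that the imaginary eigenvalues are simple pairs $\pm\ii\omega_l$, with eigenvectors $e_l,\bar e_l$. Writing $P$ in this eigenbasis gives
\begin{equation}\label{eq:cone}
\cP_p=\Big\{\sum_l\rho_lP_l:\rho_l\ge0\Big\},\qquad P_l=\re\,(e_l\bar e_l^{\,T}).
\end{equation}

\begin{lemma}\label{lem:drift}
Let $\phi$ be a smooth function on $S$ near $p\in S_n$. Let $\Phi$ be a smooth extension with $D\Phi\,N=0$ on $S$, for example $\Phi=\phi\circ\pi$. Then $h\Phi=f^TK(z)f$ for a smooth symmetric matrix $K$, and
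\[
\tr\big(K(q)P\big)=\Gamma_q(P)\phi\qquad\text{for $q\in S$ near $p$ and $P\in\cP_q$.}
\]
\end{lemma}

\begin{proof}
Each function $N_b\Phi$ vanishes on $S$, so $N_b\Phi=\sum_aK_{ab}f_a$ with smooth $K_{ab}$. Hence $h\Phi=f^TKf$. Since $N_af_b=A_{ba}$, differentiation gives $N_aN_b\Phi=(A^TK)_{ab}$ on $S$. Therefore
\[
\sum_{a,b}K_{ab}P_{ab}=\sum_{a,b}(A^{-1}P)_{ab}\,N_aN_b\Phi .
\]
For $P\in\cP_q$ the matrix $A^{-1}P$ is antisymmetric, so $N_aN_b$ may be replaced by $\frac12[N_a,N_b]$. Finally $D\Phi=D\phi\,\Pi$ on $S$, and $K$ may be replaced by its symmetric part.
\end{proof}

In particular, solutions of \eqref{eq:system} near a compact subset of $S_n$ satisfy
\begin{equation}\label{eq:pi}
|\pi(z)'|\le C(|f|^2+\eps).
\end{equation}

\begin{remark}\label{rem:standard}
Lemma \ref{lem:drift} expresses the drift cone through $h$ alone, so the cone does not depend on coordinates or on the factorisation. It is also an obstruction to the standard form. If $y:\R^n\to\R^k$ is a local submersion with $Dy\,h=0$, then $Dy\,N=0$ on $S$ and $y|_S$ is a chart. Its components have $K=0$ on $S$, so the drift cone is $\{0\}$. This is exceptional at a Hopf point: adding $|f|^2v$ to $h$, with $v$ tangent to $S$, leaves $A|_S$ unchanged and adds $(\tr P)\,v$ to $\Gamma_p(P)$.
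\end{remark}

\begin{lemma}\label{lem:monotone}
Let $p\in S_n$, and suppose that $\Gamma_p(P)\phi>0$ for every nonzero $P\in\cP_p$. Then $\phi$ has a smooth extension $\Psi$ with the following property. For every $\beta>0$, solutions of \eqref{eq:system} satisfy
\[
\Psi'\ge c|f|^2+\eps\big(R\phi(p)-\beta\big)
\]
in a neighbourhood of $p$, for all small $\eps$.
\end{lemma}

\begin{proof}
Take $\Phi$ and $K$ from Lemma \ref{lem:drift}. We claim that $K+YA+A^TY$ is positive definite at $p$ for some symmetric $Y$. Otherwise a hyperplane separates this affine space from the open cone of positive definite matrices. It gives a nonzero positive semidefinite $P$ with $\tr(KP)\le0$ and $\tr\big(Y(AP+PA^T)\big)=0$ for every $Y$. Then $P\in\cP_p$ and $\Gamma_p(P)\phi\le0$, a contradiction.

Put $\Psi=\Phi+f^TYf$. Since $hf=Af$,
\[
\Psi'=f^T(K+YA+A^TY)f+\eps\,D\Psi\,(G+N\xi).
\]
The coefficient of $\eps$ tends to $R\phi(p)$ as $(z,\eps)\to(p,0)$, uniformly in $\xi$.
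\end{proof}

\section{The singular limit at the boundary of stability}\label{sec:limit}

\subsection{Motion along the critical manifold}

We first determine which motions are possible for solutions that remain close to $S$. A convenient clock is
\[
s=\int_0^t\big(\eps+|f(z)|^2\big)\,dt .
\]

\begin{theorem}\label{thm:inclusion}
Fix any $\xi$. Let $\eps_i\to0$, and let $z_i$ be solutions of \eqref{eq:system}, parametrised by $s\in[0,s_1]$, whose distance from a compact subset of $S_n$ tends to zero uniformly. Along a subsequence, $(\eps_it,z_i)$ converges uniformly to a Lipschitz curve $(\tau(s),Z(s))$, and $ff^T/(\eps_i+|f|^2)$ converges weakly to a matrix $P(s)$. For almost every $s$,
\[
\frac{dZ}{ds}=\frac{d\tau}{ds}\,R(Z)+\Gamma_Z(P),\qquad P\in\cP_Z,\qquad \frac{d\tau}{ds}+\tr P=1 .
\]
\end{theorem}

\begin{proof}
Put $\vartheta_i=\eps_i/(\eps_i+|f|^2)$ and $Q_i=ff^T/(\eps_i+|f|^2)$, so that $\vartheta_i+\tr Q_i=1$. By \eqref{eq:pi} the curves $(\eps_it,\pi(z_i))$ are uniformly Lipschitz in $s$. Pass to a subsequence along which they converge uniformly and $(\vartheta_i,Q_i)$ converges weak-$*$ in $L^\infty$ to $(d\tau/ds,P)$. Then $P$ is positive semidefinite and $z_i\to Z$. We have
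\[
\frac{d}{ds}(ff^T)=AQ_i+Q_iA^T+O(|f|).
\]
Since $f\to0$ uniformly, the left side tends to zero as a distribution. Hence $P\in\cP_Z$ almost everywhere. For a local coordinate $\phi$ on $S$, Lemma \ref{lem:drift} gives
\[
\frac{d}{ds}\phi(\pi(z_i))=\tr(KQ_i)+\vartheta_i\big(R\phi+o(1)\big).
\]
Passing to the limit proves the equation for $Z$.
\end{proof}

Where $S$ is normally hyperbolic, this is the usual reduced problem. The theorem does not say that solutions stay near $S$, nor which $P$ they select. These are the questions we now address.

\subsection{The reflected problem}

\begin{definition}
A \emph{solution of the reflected problem} is a Lipschitz curve $Z:[0,T]\to S_-$ with
\[
\dot Z\in R(Z)+\Gamma_Z(\cP_Z)\qquad\text{almost everywhere.}
\]
\end{definition}

Suppose that the imaginary eigenvalues of $A(p)$, $p\in S_-$, are simple pairs $\pm\ii\omega_1,\dots,\pm\ii\omega_j$ with $\omega_l>0$ and $j\ge0$. They continue to smooth eigenvalues $\alpha_l\pm\ii\omega_l$ on $S$ near $p$, with smooth eigenvectors $e_l,\bar e_l$. Define $P_l$ as in \eqref{eq:cone}, and put $\Gamma_l(q)=\Gamma_q(P_l(q))$. These are smooth vector fields on $S$, and near $p$ the reflected problem is \eqref{eq:skorokhod}.

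\begin{definition}\label{def:admissible}
Such a point $p$ is \emph{admissible} if the following conditions hold at $p$.
\begin{enumerate}[(a)]
\item There is no relation $\omega_a+\omega_b=\omega_l$, the case $a=b$ included.
\item $\Gamma_l\alpha_l<0$ for every $l$. We then scale $e_l$ so that $\Gamma_l\alpha_l=-1$ near $p$, and put $B_{al}=-\Gamma_l\alpha_a$.
\item The matrix with entries $|B_{al}-\delta_{al}|$ has spectral radius less than $1$. The matrix $B^-$ with entries $\max(-B_{al},0)$ has spectral radius less than $\frac12$.
\end{enumerate}
\end{definition}

Every normally attracting point is admissible. For one pair, (a) and (c) hold automatically, and (b) says that the drift points into $S_-$. The first condition in (c) is that of Harrison and Reiman \cite{harrison}. It makes every principal submatrix of $B$ invertible near $p$. The second limits how strongly one oscillation can destabilise another. We next adapt the contraction argument of \cite{harrison} to variable directions.

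\begin{lemma}\label{lem:unique}
Two solutions of the reflected problem that start at an admissible point $p$ coincide for a positive time, as do their multipliers $\rho_l$ almost everywhere.
\end{lemma}

\begin{proof}
Call the solutions $Z,\tilde Z$, and work in a chart of $S$. The $\Gamma_l$ are linearly independent, so the multipliers are bounded. Put $L_l(\tau)=\int_0^\tau\rho_l$, and let $\|\cdot\|$ be the maximum norm on $[0,\tau]$. For any smooth function $g$, integration by parts gives
\begin{equation}\label{eq:parts}
\Big\|\int g(Z)\,dL_l-\int g(\tilde Z)\,d\tilde L_l\Big\|
\le\big(|g(p)|+C\tau\big)\|L_l-\tilde L_l\|+C\tau\|Z-\tilde Z\| .
\end{equation}
Applied to the components of $\Gamma_l$, this yields $\|Z-\tilde Z\|\le C\|L-\tilde L\|$ for small $\tau$.

Next, $\alpha_a(Z)=\gamma_a-L_a$, where
\[
\gamma_a(\tau)=\int_0^\tau R\alpha_a(Z)\,d\tau-\sum_{l\ne a}\int_0^\tau B_{al}(Z)\,dL_l .
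\]
We have $\gamma_a\le L_a$, and $L_a$ increases only when equality holds. Hence $L_a(\tau)=\max_{[0,\tau]}\gamma_a$. By \eqref{eq:parts},
\[
\|L_a-\tilde L_a\|\le\sum_{l\ne a}|B_{al}(p)|\,\|L_l-\tilde L_l\|+C\tau\|L-\tilde L\| .
\]
For small $\tau$, condition (c) forces $L=\tilde L$, and so $Z=\tilde Z$.
\end{proof}

\subsection{A Lyapunov function}

Consider the model $r'=\alpha r$, $\alpha'=-r^2$ for one pair. It conserves $\alpha^2+r^2$. The function $\sqrt{\alpha^2+r^2}+\alpha$ therefore has derivative $-r^2$, and it vanishes exactly on the half-line $r=0$, $\alpha\le0$. This decay is strong enough to absorb the other modes.

\begin{lemma}\label{lem:lyapunov}
An admissible point $p$ has a neighbourhood $W$ in $\R^n$ and a Lipschitz function $V\ge0$ on $W$ such that
\begin{enumerate}[(i)]
\item $V=2\sum_lc_l\max(\alpha_l,0)$ on $S\cap W$, with constants $c_l>0$;
\item $|f|^2\le CV$;
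\item $V'\le-c|f|^2+C\eps$ at almost every time along solutions of \eqref{eq:system} in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $y=\pi(z)$, read in a chart of $S$, and $f$ as coordinates. Write
\[
f=\sqrt2\sum_l\re\big(x_le_l(y)\big)+f_s ,
\]
where $x_l\in\mathbb{C}$ and $f_s$ lies in the sum of the remaining generalised eigenspaces of $A(y)$. Let $w$ be the coordinates of $f_s$ in a smooth frame. Let $\eta$ be the diameter of $W$, and put $\cE=\eta|f|^2+|w||f|+\eps$. By \eqref{eq:pi}, the dependence of this splitting on $y$ contributes only $O(|f|^3+\eps)$ to the equations. Thus
\begin{align*}
x_l'&=\big(\alpha_l(y)+\ii\omega_l(y)\big)x_l+q_l(x,\bar x)+O(\cE),\\
y'&=q_0(x,\bar x)+O(\cE),\\
w'&=A_s(y)w+O(|f|^2+\eps).
\end{align*}
Here the $q_l$ are quadratic forms with constant coefficients, and the spectrum of $A_s(p)$ lies in the open left half-plane. In a suitable Euclidean norm, $|w|'\le-c|w|+C(|f|^2+\eps)$.

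A quadratic monomial in $x,\bar x$ rotates with a frequency $\pm\omega_a\pm\omega_b$. By (a) this never equals $\omega_l$, and it vanishes only for the monomials $|x_a|^2$. Adding constant multiples of these monomials to $x_l$ and $y$ therefore removes $q_1,\dots,q_j$, and all of $q_0$ except its terms in $|x_l|^2$. The new errors are $O(\cE)$, and the coordinates are unchanged on $S$.

The coefficient of $|x_l|^2$ in $q_0$ is the mean of $q_0$ over the circle on which $|x_l|=1$ and the other components vanish. The mean of $ff^T$ over that circle is $P_l$. By Lemma \ref{lem:drift} the coefficient is $\Gamma_l(p)$. In the new coordinates, with $\alpha_a=\alpha_a(y)$, we obtain
\[
x_a'=(\alpha_a+\ii\omega_a)x_a+O(\cE),\qquad
\alpha_a'=-\sum_lB_{al}(p)|x_l|^2+O(\cE).
\]

Put $n_a=\sqrt{\alpha_a^2+|x_a|^2}$ and $v_a=n_a+\alpha_a$. Where $n_a\ne0$,
\begin{align*}
v_a'&=-|x_a|^2+\Big(1+\frac{\alpha_a}{n_a}\Big)\big(\alpha_a'+|x_a|^2\big)+O(\cE)\\
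&\le-|x_a|^2+2\sum_lB^-_{al}(p)|x_l|^2+C\cE ,
\end{align*}
because $0\le1+\alpha_a/n_a\le2$. The inequality also holds at almost every time with $n_a=0$, since $v_a'=0$ at almost every such time.

By (c) there are $c_a>0$ with $2\sum_ac_aB^-_{al}(p)<c_l$ for all $l$. Define $V=\sum_ac_av_a+\kappa|w|$, with $0<\kappa\le1$. Then
\[
V'\le-c|x|^2-c\kappa|w|+C\kappa|f|^2+C\big(\eta|f|^2+|w||f|+\eps\big).
\]
Since $|f|\le C(|x|+|w|)$ and $|f|\le C\eta$, choosing first $\kappa$ and then $\eta$ small gives (iii). Property (i) is immediate, and (ii) follows from $|x_a|^2=v_a(v_a-2\alpha_a)$.
\end{proof}

The term $C\eps$ in (iii) still allows $V$ to grow by a finite amount in finite slow time. We will see that such growth requires the solution to linger near an unstable part of $S$.

\subsection{Absence of delay}

\begin{definition}\label{def:delay}
Let $U$ be a closed ball and let $\delta,M>0$. The solution $z_\eps$ has a \emph{$(U,\delta,M)$-delay} at a time $t_*\in[\delta/\eps,M/\eps]$ if
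\begin{enumerate}[(i)]
\item the arc $z_\eps([0,t_*])$ lies in $\{|z|\le M\}$ and has length at most $\eps^{-2/3}$;
\item $z_\eps(t)\in U$ for $|t-t_*|\le\delta/\eps$;
\item $|z_\eps(t)-z_\eps(t_*)|\ge1/M$ for $0\le t\le t_*-\delta/\eps$.
\end{enumerate}
A point $q\in S_n$ is \emph{transient} if $A(q)$ has at least two eigenvalues with positive real part, and some function $\phi$ satisfies $R\phi(q)>0$ and $\Gamma_q(P)\phi>0$ for all nonzero $P\in\cP_q$.
\end{definition}

We want to exclude delay for all small $\eps$ at once. For this we need to know that, as $\eps$ varies, the states reached by the solution fill out little more than a curve of bounded length. The following lemma uses Yomdin's method \cite{yomdin} and is proved in the Appendix.

\begin{lemma}\label{lem:cover}
Fix $z_0$, $M$ and $\beta>0$. For all small $\eps_0$, and for every $\xi$, $t_0\le M/\eps_0$ and $\varrho\in(0,1)$, the following holds. Consider the points $(\eps,z_\eps(t_0))$, $\eps\in[\eps_0,2\eps_0]$, for which $z_\eps([0,t_0])$ lies in $\{|z|\le M\}$ and has length at most $\eps_0^{-2/3}$. They can be covered by at most $e^{\beta/\eps_0}/\varrho$ compact sets of diameter at most $\varrho$.
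\end{lemma}

\begin{lemma}\label{lem:nodelay}
Every transient point $q$ is the centre of a closed ball $U$ with the following property. For all $z_0,\delta,M$ and almost every $\xi$, the solution $z_\eps$ has no $(U,\delta,M)$-delay once $\eps$ is small enough.
\end{lemma}

\begin{proof}
{\it Choice of $U$.} Let $E\subset\R^m$ be the unstable subspace of $A(q)$, so that $\dim E\ge2$. Since $Dh\,N=NA$ on $S$, the unstable subspace of $Dh(q)$ is $E^u=N(q)E$. Let $E^c$ be its centre-stable subspace. Choose $\lambda>0$ and an inner product with $E^u\perp E^c$ such that
\[
\langle Dh(q)v,v\rangle\ge3\lambda|v|^2\ \text{ on }E^u,\qquad
\langle Dh(q)v,v\rangle\le\lambda|v|^2\ \text{ on }E^c .
\]
We use this norm in the estimates below. Take $U$ so small that on $U$, for small $\eps$,
\[
\|DX-Dh(q)\|\le\lambda/4,\qquad |N(z)\zeta-N(q)\zeta|\le\tfrac1{10}|N(q)\zeta|\ \ (\zeta\in\R^m),\qquad \Psi'\ge c\eps ,
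\]
where $\Psi$ comes from Lemma \ref{lem:monotone}.

\medskip
{\it A cell that is crossed only once.} Let $\eps_0=2^{-b}$ with $b$ large, and let $\eps\in[\eps_0,2\eps_0]$. We use the terms of \eqref{eq:xi} with $d=3b$. They have amplitude $\sigma=2^{-9b^2}$ and supports of diameter $O(\eps_0^3)$. For $t_0\in\eps_0\mathbb{N}$ and $\nu\in\mathbb{Z}^n$, let $\Omega(t_0,\nu)$ be the event that, for some such $\eps$, there is a delay at a time $t_*$ with
\[
t_0+\eps_0\le t_*\le t_0+2\eps_0,\qquad |2^dz_\eps(t_*)-\nu|_\infty\le\tfrac12 .
\]
This event is defined by closed conditions and is compact in the product topology. The events with $t_0\le M/\eps_0$ and $|\nu|\le C\eps_0^{-3}$ cover all delays with $\eps\in[\eps_0,2\eps_0]$. There are $O(\eps_0^{-3n-2})$ of them.

Write $\psi_\nu(z)=\psi(2^dz-\nu)$ and $T_0=\delta/(2\eps_0)$. On $\Omega(t_0,\nu)$ the solution lies in $U$ during $[t_0,t_0+T_0]$. The monotonicity of $\Psi$ gives $|z_\eps(t)-z_\eps(t_*)|\ge c\eps_0|t-t_*|$ for $|t-t_*|\le\delta/\eps$. Combine this with (iii) of Definition \ref{def:delay}. Up to time $t_0+T_0$, the solution can meet the support of $\psi_\nu$ only during $(t_0,t_0+3\eps_0)$. Its speed is bounded, so
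\begin{equation}\label{eq:kick}
\kappa:=\eps\sigma\int_{t_0}^{t_0+3\eps_0}\psi_\nu(z_\eps(t))\,dt\ge c\,\eps_0^4\,\sigma .
\end{equation}

Now fix every coefficient except $\theta=\theta_{d\nu}$. On $\Omega(t_0,\nu)$ the arc $z_\eps([0,t_0])$ is the same as for $\theta=0$. Apply Lemma \ref{lem:cover} to the system with $\theta=0$, taking
\[
\varrho=e^{-\lambda T_0},\qquad \beta=\lambda\delta/4 .
\]
For one of the covering sets, let $\Theta$ be the compact set of those $\theta$ for which the event occurs with $(\eps,z_\eps(t_0))$ in that set.

\medskip
{\it The set $\Theta$ is thin.} Let $\theta,\tilde\theta\in\Theta$ with $\zeta=\theta-\tilde\theta\in E$. Let $z,\tilde z$ be corresponding solutions, with parameters $\eps,\tilde\eps$. Then $|\eps-\tilde\eps|\le\varrho$, and $\Delta=z-\tilde z$ satisfies $|\Delta(t_0)|\le C\varrho$. Because $U$ is convex, on $[t_0,t_0+T_0]$ we have
\[
\Delta'=\big(Dh(q)+H(t)\big)\Delta+O(\varrho)+\eps\sigma\psi_\nu(z)N(z)\zeta,\qquad \|H(t)\|\le\lambda/4 .
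\]
During $[t_0,t_0+3\eps_0]$ the fundamental matrix is $I+O(\eps_0)$. Hence
\[
\big|\Delta(t_0+3\eps_0)-\kappa N(q)\zeta\big|\le\tfrac15\kappa|N(q)\zeta|+C\varrho .
\]
Let $u$ and $v$ be the norms of the components of $\Delta$ in $E^u$ and $E^c$. Suppose that $\kappa|\zeta|/\varrho$ exceeds a sufficiently large constant. Then at time $t_0+3\eps_0$ we have $u>v$ and $u\ge\varrho$, and the term $O(\varrho)$ in the equation for $\Delta$ has norm at most $\lambda u/2$. After this time $\psi_\nu(z)=0$. As long as these three inequalities hold,
\[
u'\ge\Big(3-\tfrac{\sqrt2}4-\tfrac12\Big)\lambda u>2\lambda u,\qquad
v'\le\Big(1+\tfrac{\sqrt2}4+\tfrac12\Big)\lambda u<2\lambda u .
\]
So they persist, and $u(t_0+T_0)\ge\varrho\,e^{2\lambda(T_0-3\eps_0)}$. For small $\eps_0$ this exceeds the diameter of $U$, a contradiction. By \eqref{eq:kick} we conclude that $|\zeta|\le C\varrho\,\eps_0^{-4}\sigma^{-1}$.

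\medskip
{\it The probability.} Every slice of $\Theta$ parallel to $E$ has diameter at most $C\varrho\,\eps_0^{-4}\sigma^{-1}$, and $\dim E\ge2$. So $\Theta$ has probability at most $C\varrho^2\eps_0^{-8}\sigma^{-2}$. Sum over the covering sets, integrate over the other coefficients, and sum over $(t_0,\nu)$. The probability of a delay for some $\eps\in[\eps_0,2\eps_0]$ is at most
\[
C\eps_0^{-3n-10}\sigma^{-2}e^{\beta/\eps_0}\varrho
=\exp\Big(-\tfrac14\lambda\delta\,2^b+O(b^2)\Big).
\]
This is summable in $b$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{remark}
The two unstable directions are essential. They supply a factor $\varrho^2$, while the range of $\eps$ costs $1/\varrho$. With one real unstable direction, canards occur robustly for a sequence of intervals of $\eps$ \cite{guckenheimer}.
\end{remark}

\subsection{Reflection}

From now on, fix a point $z_0$ whose layer orbit converges to a point $p_0\in S_-$. This includes the case $z_0=p_0$. Let $\mathcal O$ be the closure of that orbit. Countably many of the balls in Lemma \ref{lem:nodelay} have interiors that cover all transient points. Call $\xi$ \emph{typical} if the conclusion of that lemma holds for these balls and all rational $\delta,M$. Almost every $\xi$ is typical.

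\begin{definition}
Let $\eps_i\to0$, and let $t_i\ge0$ with $\eps_it_i$ bounded. The sequence \emph{arrives at} $p\in S_-$ if $z_{\eps_i}(t_i)\to p$, the arcs $z_{\eps_i}([0,t_i])$ have length $o(\eps_i^{-2/3})$, and their distance from some compact subset of $\mathcal O\cup S_-$ tends to zero uniformly. We then write
\[
Z_i(\tau)=z_{\eps_i}(t_i+\tau/\eps_i),\qquad
\mu_i(\tau)=\frac1{\eps_i}\int_0^\tau|f(Z_i)|^2\,d\tau .
\]
\end{definition}

\begin{lemma}\label{lem:helly}
Let $\xi$ be typical, and let a sequence arrive at $p$. Suppose that $Z_i([0,\tau_1])$ stays in a compact set near $S_n$ on which \eqref{eq:pi} holds, and that $\mu_i(\tau_1)$ is bounded. Then these arcs have length $O(\eps_i^{-1/2})$, and the following hold along a subsequence.
\begin{enumerate}[(i)]
\item For all but countably many $\tau\in(0,\tau_1)$ there is $q(\tau)\in S_n$ with
\[
\lim_{\delta\to0}\,\limsup_{i\to\infty}\,\sup_{|\tilde\tau-\tau|\le\delta}|Z_i(\tilde\tau)-q(\tau)|=0 .
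\]
\item There is no such $\tau$ for which $q(\tau)$ is transient and, for every $\delta\in(0,\tau)$, the arcs $Z_i([0,\tau-\delta])$ stay a positive distance from $q(\tau)$ as $i\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length bound follows from $|z'|\le C(|f|+\eps)$ and the Cauchy--Schwarz inequality. By \eqref{eq:pi} the curves $\pi(Z_i)$ have uniformly bounded variation. Helly's theorem gives a subsequence along which $\mu_i\to\mu$ and $\pi(Z_i)\to q$ pointwise. Let $\tau$ be a continuity point of $\mu$. By \eqref{eq:pi} the oscillation of $\pi(Z_i)$ near $\tau$ is small. Since $f'$ is bounded, $\sup|f|^3\le C\int|f|^2dt$ on every sufficiently long interval of fast time, so $f(Z_i)$ is small near $\tau$ as well. This proves (i).

Suppose that $\tau$ has the properties in (ii). Then $q(\tau)$ lies in the interior of one of our balls $U$. By (i), for a small rational $\delta$ and all large $i$, the arc $Z_i([\tau-\delta,\tau+\delta])$ lies in $U$. The point $q(\tau)$ is not in $S_-$. It is not in $\mathcal O$ either, since $\mathcal O\cap S=\{p_0\}$. So the arcs $z_{\eps_i}([0,t_i])$ also stay away from it. For large $M$ and all large $i$ we obtain a $(U,\delta,M)$-delay at time $t_i+\tau/\eps_i$. This is impossible for typical $\xi$.
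\end{proof}

\begin{lemma}\label{lem:step}
Let $\xi$ be typical. An admissible point has a neighbourhood $W_0$ and a time $\tau_2>0$ with the following property. If a sequence arrives at a point $p\in W_0\cap S_-$, then a subsequence of $Z_i$ converges uniformly on $[0,\tau_2]$ to a solution $Z$ of the reflected problem with $Z(0)=p$. These arcs have length $O(\eps_i^{-1/2})$, and
\[
\frac1{\eps_i}\int_0^\tau ff^T(Z_i)\,d\tau\to\int_0^\tau\sum_l\rho_lP_l(Z)\,d\tau
\qquad\text{uniformly on }[0,\tau_2].
\]
\end{lemma}

\begin{proof}
{\it Confinement.} Take $W$ and $V$ from Lemma \ref{lem:lyapunov}, with $W$ so small that all principal submatrices of $B$ are invertible on $S\cap W$. While $Z_i$ remains in $W$,
\begin{equation}\label{eq:energy}
V(Z_i(\tilde\tau))+c\big(\mu_i(\tilde\tau)-\mu_i(\tau)\big)\le V(Z_i(\tau))+C(\tilde\tau-\tau)\qquad(\tau\le\tilde\tau).
\end{equation}
Since $V(Z_i(0))\to0$, both $V(Z_i(\tau))$ and $\mu_i(\tau)$ are at most $C\tau+o(1)$. By \eqref{eq:pi} and Lemma \ref{lem:lyapunov}(ii),
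\[
|Z_i(\tau)-p|\le C(\tau+\sqrt\tau)+o(1).
\]
For small $W_0$ and $\tau_1$, the arcs $Z_i([0,\tau_1])$ therefore stay in a compact subset of $W$. Pass to the subsequence of Lemma \ref{lem:helly}.

\medskip
{\it Record values of $V$.} By \eqref{eq:energy} the nondecreasing functions $\cV_i(\tau)=\max_{[0,\tau]}V(Z_i)$ are uniformly Lipschitz. We may assume that they converge uniformly to a function $\cV$, with $\cV(0)=0$. We claim that $\cV\equiv0$.

Suppose not. Then the set $\mathcal T$ of times at which Lemma \ref{lem:helly}(i) holds and $\dot\cV>0$ has positive measure. Let $\tau\in\mathcal T$ and let $\delta>0$ be small. Since $\cV(\tau+\delta)>\cV(\tau)$, the maximum $\cV_i(\tau+\delta)$ is attained in $[\tau,\tau+\delta]$ for large $i$. Letting $\delta\to0$, we find
\begin{equation}\label{eq:record}
V(q(\tau))=\cV(\tau)>\cV(\tau-\delta)\ge0\qquad\text{for every }\delta\in(0,\tau).
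\end{equation}
Hence $Z_i([0,\tau-\delta])$ stays away from $q(\tau)$. Also $\alpha_a(q(\tau))>0$ for some $a$, so $A(q(\tau))$ has two unstable eigenvalues. By Lemma \ref{lem:helly}(ii), it suffices to show that one of the points $q(\tau)$, $\tau\in\mathcal T$, is transient.

\medskip
{\it A transient record point.} Uncountably many $\tau\in\mathcal T$ give the same signs (positive, zero or negative) to the numbers $\alpha_l(q(\tau))$. Among these times choose $\tau_*$ that is a limit from the right of others. Put $q=q(\tau_*)$ and
\[
I=\{l:\alpha_l(q)>0\},\qquad J=\{l:\alpha_l(q)=0\}.
\]
The cone $\cP_q$ is generated by the $P_l(q)$ with $l\in J$. Since $(B_{al}(q))_{a,l\in J}$ is invertible, there are constant linear combinations $\chi_0,\chi$ of the functions $\alpha_l$, $l\in J$, such that
\[
\phi_0=2\sum_{a\in I}c_a\alpha_a+\chi_0
\quad\text{satisfies}\quad
\Gamma_l\phi_0(q)=0,\qquad\text{and}\quad\Gamma_l\chi(q)=1\qquad(l\in J).
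\]
At each chosen time $\tau$ we have $\chi(q(\tau))=0$, and $\phi_0(q(\tau))=\cV(\tau)$ by \eqref{eq:record}.

For $\beta>0$, apply Lemma \ref{lem:monotone} at $q$ to the function $\beta\chi-\phi_0$. Integrate the resulting inequality along $Z_i$ from $\tau_*$ to a nearby chosen time $\tau>\tau_*$, and let $i\to\infty$. This gives
\[
\cV(\tau_*)-\cV(\tau)\ge(\tau-\tau_*)\big(\beta R\chi(q)-R\phi_0(q)-\beta\big).
\]
Divide by $\tau-\tau_*$, let $\tau\to\tau_*$, and then let $\beta\to0$. We obtain $R\phi_0(q)\ge\dot\cV(\tau_*)>0$. For small $\beta>0$, the function $\phi=\phi_0+\beta\chi$ now shows that $q$ is transient. This contradiction proves that $\cV\equiv0$.

\medskip
{\it The limit.} By Lemma \ref{lem:lyapunov}(i) and (ii), the arcs $Z_i([0,\tau_1])$ approach a compact subset of $S_-$. The clock of Theorem \ref{thm:inclusion} is $s=\tau+\mu_i(\tau)$, so we may apply that theorem with $s_1=\tau_1$. As $V(Z_i)\to0$ uniformly, \eqref{eq:energy} gives $d\tau/ds\ge c_0$ in the limit, with $c_0>0$ depending only on $W$. We can therefore use $\tau$ as the parameter on $[0,\tau_2]$, where $\tau_2=c_0\tau_1/2$. The limit is Lipschitz in $\tau$ and solves the reflected problem, with $\sum_l\rho_lP_l=P\,ds/d\tau$. The last assertion follows from the weak convergence in Theorem \ref{thm:inclusion}.
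\end{proof}

Taking $z_0=p$ and $t_i=0$ shows in particular that a solution of the reflected problem starts at every admissible point. By Lemmas \ref{lem:unique} and \ref{lem:step}, it continues uniquely for as long as it stays in a compact set of admissible points. We can now prove the main result.

\begin{theorem}[Reflection]\label{thm:reflection}
Let the layer orbit of $z_0$ converge to $p_0\in S_-$. Let $Z:[0,T]\to S_-$ be a solution of the reflected problem with $Z(0)=p_0$, all of whose points are admissible. Then, for almost every $\xi$, the solution of \eqref{eq:system} starting at $z_0$ satisfies
\[
\lim_{\eps\to0}\ \max_{\tau_0\le\tau\le T}\big|z_\eps(\tau/\eps)-Z(\tau)\big|=0\qquad\text{for every }\tau_0\in(0,T).
\]
Moreover, the multipliers in \eqref{eq:skorokhod} give the mean square size of the fast oscillations:
\[
\lim_{\eps\to0}\ \frac1\eps\int_{\tau_0}^{\tau}ff^T\big(z_\eps(\tilde\tau/\eps)\big)\,d\tilde\tau
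=\int_{\tau_0}^{\tau}\sum_l\rho_lP_l(Z)\,d\tilde\tau\qquad(\tau_0\le\tau\le T).
\]
\end{theorem}

\begin{proof}
Let $\xi$ be typical. It is enough to show that every sequence $\eps_i\to0$ has a subsequence along which the two limits hold. Choose $t_i\to\infty$ so slowly that $t_i\le\eps_i^{-1/2}$ and $z_{\eps_i}$ is uniformly $o(1)$-close to the layer orbit on $[0,t_i]$. This sequence arrives at $p_0$, and $\eps_it_i\to0$.

Cover $Z([0,T])$ by finitely many neighbourhoods $W_0$ from Lemma \ref{lem:step}, and let $\tau_2$ be the least of their times. Along a subsequence, $Z_i$ converges on $[0,\min(\tau_2,T)]$ to a solution of the reflected problem. By Lemma \ref{lem:unique} this solution is $Z$, with the same multipliers. If $\tau_2<T$, the sequence with times $t_i+\tau_2/\eps_i$ arrives at $Z(\tau_2)$, and we repeat the argument. Finitely many steps cover $[0,T]$. The shift $\eps_it_i\to0$ does not affect the limits.
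\end{proof}

On a face where only $\alpha_1$ vanishes and $R\alpha_1>0$, the limit slides with velocity
\begin{equation}\label{eq:sliding}
\dot Z=R-\frac{R\alpha_1}{\Gamma_1\alpha_1}\,\Gamma_1 .
\end{equation}
This formula does not depend on the scaling of $\Gamma_1$.

\subsection{Jumps}

It remains to treat a single pair whose drift points outward.

\begin{theorem}[Jump]\label{thm:jump}
Let $z_0$ and $Z$ be as in Theorem \ref{thm:reflection}, with $T>0$, except that $p=Z(T)$ is not admissible. Suppose instead that $A(p)$ has exactly one pair of imaginary eigenvalues, that this pair is simple, and that
\[
R\alpha_1(p)>0,\qquad \Gamma_1\alpha_1(p)>0 .
\]
Then, for almost every $\xi$, there are times $t_\eps$ with $\eps t_\eps\to T$ and $\liminf_{\eps\to0}\dist(z_\eps(t_\eps),S)>0$.
\end{theorem}

\begin{proof}
Let $\xi$ be typical. Theorem \ref{thm:reflection} and its proof apply on every $[0,T']$ with $T'<T$. Letting $T'\to T$ slowly, we obtain times $t^0_\eps$ with $\eps t_\eps^0\to T$ such that every sequence $(\eps_i,t^0_{\eps_i})$ arrives at $p$. By Lemma \ref{lem:monotone}, $\alpha_1$ has an extension $\Psi$ with
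\begin{equation}\label{eq:jump}
\Psi'\ge c(|f|^2+\eps)
\end{equation}
on a small closed ball $W$ centred at $p$. We may assume that $R\alpha_1>0$ and $\Gamma_1\alpha_1>0$ on $S\cap W$. Then every point of $S\cap W$ with $\alpha_1>0$ is transient. Let $t^1_\eps$ be the first exit time from $W$ after $t_\eps^0$.

Suppose that $\eps_i(t^1_{\eps_i}-t^0_{\eps_i})\ge\tau_1>0$ along a sequence. By \eqref{eq:jump}, $\mu_i(\tau_1)$ is bounded, so Lemma \ref{lem:helly} applies. For $\tau$ as in part (i) of that lemma, \eqref{eq:jump} gives
\[
\alpha_1(q(\tau))\ge c\tau>0,\qquad
\Psi\le\Psi(q(\tau))-c\delta+o(1)\ \text{ on }Z_i([0,\tau-\delta]).
\]
This contradicts part (ii). Hence $\eps t^1_\eps\to T$.

Suppose finally that, along a sequence, the arcs between $t^0_\eps$ and $t^1_\eps$ approach $S$ uniformly. Their projections under $\pi$ travel a definite distance. By \eqref{eq:pi}, each arc therefore takes at least a fixed time $s_1>0$ on the clock $s$. Theorem \ref{thm:inclusion} gives a limit with $d\tau/ds=0$ and $\tr P=1$. Thus $\alpha_1$ vanishes along the limit curve, while its derivative along that curve is $\Gamma(P)\alpha_1>0$. This is impossible. We take $t_\eps\in[t_\eps^0,t_\eps^1]$ to be a time of greatest distance from $S$.
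\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The introductory example}

In \eqref{eq:example} take $f=(\re x,\operatorname{Im}x)$. Then $\alpha_1=y_1$ and $R=(1,-1)$, and Lemma \ref{lem:drift} gives $\Gamma_1=(-1,2)$. All points of $S_-=\{y_1\le0\}$ are admissible. For almost every $\xi$, the solution starting at $x=0$, $y=(-1,0)$ converges to
\[
Z(\tau)=(\tau-1,\,-\tau)\quad(0\le\tau\le1),\qquad Z(\tau)=(0,\,\tau-2)\quad(\tau\ge1).
\]
For $\xi=0$, the same solution stays in $\{x=0\}$ and follows the reduced flow for ever. So `almost every' cannot be replaced by `every' in Theorem \ref{thm:reflection}.

\subsection{Lorenz's atmospheric model}

Lorenz \cite{lorenz} models a westerly current $u$ and a chain of eddies $(v,w)$. With weak thermal relaxation and weak eddy forcing, his equations are
\[
\begin{pmatrix}u'\\v'\\w'\end{pmatrix}
=\begin{pmatrix}-v&-w\\u-1&-bu\\bu&u-1\end{pmatrix}\begin{pmatrix}v\\w\end{pmatrix}
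+\eps\begin{pmatrix}F-u\\g\\0\end{pmatrix},\qquad b>0,\quad F>1 .
\]
The critical manifold is the $u$-axis. The nontrivial eigenvalues are $u-1\pm\ii bu$, and $R=(F-u)\partial_u$. At $u=1$ we take $P_1=\frac12I$. Then $(A^{-1}P_1)_{12}=1/(2b)$ and $\Pi[N_1,N_2]=-2b\,\partial_u$, so \eqref{eq:drift} gives $\Gamma_1=-\partial_u$. The Hopf point is admissible. For almost every $\xi$, the solution starting at $(u_0,0,0)$, $u_0<1$, satisfies
\[
u(\tau/\eps)\to\min\big\{1,\;F+(u_0-F)e^{-\tau}\big\}.
\]
The current is held at the threshold of instability instead of relaxing to $F$. Once it is there, the time average of $(v^2+w^2)/\eps$ over any interval of slow time tends to $F-1$.

\subsection{Singular points of arbitrarily high codimension}

Fix $k\ge1$, and consider the following system on $\mathbb{C}^k\times\R^k$:
\begin{equation}\label{eq:corner}
x_l'=\big(y_l+\ii(k+l)\big)x_l,\qquad y_l'=-|x_l|^2+\eps,\qquad l=1,\dots,k .
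\end{equation}
Here $\alpha_l=y_l$, $R\alpha_l=1$ and $B=I$. The frequencies lie in $[k+1,2k]$, so Definition \ref{def:admissible}(a) holds.

Now take any system whose $N$, $f$ and $G$ are $C^2$-close to those of \eqref{eq:corner} near $\{0\}\times[-2,1]^k$. The $\alpha_l$ are still coordinates on $S$, and all points of $S_-$ in this region are admissible. Also $R\alpha_l$ is close to $1$ and $B$ is close to $I$. At almost every time, the multipliers of a reflected orbit are determined by $\dot\alpha_l=0$ for those $l$ with $\alpha_l=0$. They are therefore at most $2$, and every negative $\alpha_l$ increases at a rate of at least $\frac12$. So each reflected orbit that starts in $\{-1<\alpha_l<0\}$ reaches the point
\[
p=\{\alpha_1=\dots=\alpha_k=0\}
\]
by time $2$, and remains there.

Theorem \ref{thm:reflection} applies to every $z_0$ in the open set attracted by the layer flow to this part of $S$. For almost every $\xi$, the singular limit comes to rest at $p$, although $R(p)\ne0$. The point $p$ has $2k$ nontrivial eigenvalues on the imaginary axis and has codimension $k$ in $S$. Thus no list of singularities of bounded codimension can describe the typical orbits of nonstandard systems in all dimensions.

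\section{Concluding remarks}\label{sec:conclusion}

A reduced orbit that meets the boundary of the attracting region transversally, at a generic point of codimension one, has three possible fates. At a regular contact fold the solution jumps \cite{szmolyan,wechselberger}. At a Hopf point with outward drift it jumps for almost every smooth perturbation (Theorem \ref{thm:jump}). At a Hopf point with inward drift it slides according to \eqref{eq:sliding}, again for almost every perturbation (Theorem \ref{thm:reflection}). The third case has no counterpart in the standard form, by Remark \ref{rem:standard}. Formula \eqref{eq:drift} and the gradient of $\alpha_1$ distinguish the last two cases without any change of coordinates.

Several questions remain. We give no rate of convergence. Theorem \ref{thm:reflection} makes no claim about an individual analytic system, although Theorem \ref{thm:inclusion} applies to it and our proof shows that delay is the only obstruction to reflection. For two or more pairs, the conditions of Definition \ref{def:admissible} are sufficient, and we do not claim that they are necessary. Resonant and strongly coupled corners are open. Finally, a sliding orbit can meet the contact set at a fold--Hopf or Bogdanov--Takens point. Its continuation there requires both the drift studied here and the contact geometry of \cite{lmw}.

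\appendix
\section{Appendix}

We prove Lemma \ref{lem:cover}. The reparametrisation step is the one-dimensional case of the method in \cite{yomdin}.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Cut off the vector field \eqref{eq:system} outside $\{|z|\le M+1\}$, and append the equation $\eps'=0$. The time-$L$ map $\mathcal F$ on $[0,1]\times\R^n$ satisfies $\|D\mathcal F\|\le e^{\Lambda L}$, where $\Lambda$ does not depend on $L$ or $\xi$. Its higher derivatives are bounded uniformly in $\xi$. Fix an integer $r\ge2$ and $\eta>0$. Call a curve $\gamma:[0,1]\to[0,1]\times\R^n$ \emph{small} if its derivatives of orders $1,\dots,r$ are bounded by $\eta$.

\medskip
{\it One step.} Let $\gamma$ be small, and let $\mathcal B$ be a closed ball of radius $\eta$. We claim that, for $\eta$ small in terms of $r$ and $L$, the set $(\mathcal F\circ\gamma)^{-1}(\mathcal B)$ is covered by at most $C_re^{\Lambda L/r}$ intervals on each of which $\mathcal F\circ\gamma$, affinely reparametrised, is small. Here $C_r$ does not depend on $L$ or $\eta$.

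The chain rule gives
\[
|(\mathcal F\circ\gamma)^{(r)}|\le e^{\Lambda L}\eta+C_{r,L}\eta^2\le2e^{\Lambda L}\eta .
\]
Divide $[0,1]$ into $\lceil(2e^{\Lambda L})^{1/r}\rceil$ equal intervals and rescale each to $[0,1]$. On each, the curve is a polynomial $g$ of degree less than $r$, plus a remainder whose derivatives of orders $0,\dots,r$ are bounded by $\eta$. The preimage of $\mathcal B$ lies in the set where $g$ is within $2\eta$ of the centre of $\mathcal B$. That set consists of at most $r$ intervals. Rescale each of these to $[0,1]$. By the equivalence of norms on polynomials of degree less than $r$, the derivatives of $g$ are then $O_r(\eta)$. Those of the remainder have not increased. A further subdivision into $O_r(1)$ intervals proves the claim.

\medskip
{\it Iteration.} For $\eps_0\le\eta$, the initial curve $\{(\eps,z_0):\eps\in[\eps_0,2\eps_0]\}$ is small. Prescribe a ball of radius $\eta$ at each of the times $L,2L,\dots$ up to $t_0$. The orbits that visit these balls have their last iterates on at most
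\[
\big(C_re^{\Lambda L/r}\big)^{M/(L\eps_0)}\le e^{\beta/(2\eps_0)}
\]
small curves. The inequality holds if we choose first $r$ and then $L$ large. We then fix $\eta$. The remaining time is less than $L$, so at time $t_0$ each of these curves has length at most $e^{\Lambda L}\eta$. It is covered by $C/\varrho$ compact sets of diameter at most $\varrho$.

\medskip
{\it The number of sequences of balls.} Fix a finite $(\eta/2)$-dense set of centres in $[0,1]\times\{|z|\le M\}$. Given an orbit as in the lemma, start with a centre within $\eta/2$ of its initial point. Keep this centre until an iterate leaves the ball of radius $\eta$ around it. Then choose a new centre within $\eta/2$ of that iterate, and continue. Each change uses up at least $\eta/2$ of the length of the orbit, so there are at most $2\eps_0^{-2/3}/\eta$ changes among $O(1/\eps_0)$ steps. The number of possible sequences is therefore
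\[
\exp\big(O(\eps_0^{-2/3}\log(1/\eps_0))\big)\le e^{\beta/(4\eps_0)}
\]
for small $\eps_0$. Multiplying the three bounds proves the lemma.
\end{proof}

\end{document}
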